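\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{construction}{Construction}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\norm}[1]{\left\lVert{#1}\right\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Coloring Steiner triple systems without a monochromatic sail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{sail} is the linear triple system formed by three edges through a common vertex and a fourth edge which meets all three elsewhere. A linear triple system is \emph{$t$-Ramsey} if it has a monochromatic copy in every $t$-coloring of the edges of every large Steiner triple system.

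\vspace{1mm}

Granath, Gy\'arf\'as, Hardee, Watson and Wu decided which systems with at most four edges are $t$-Ramsey for every $t$, with the single exception of the sail. The sail is also the only obstacle to a classification for five edges, by a theorem of Gy\'arf\'as and S\'ark\"ozy.

\vspace{1mm}

We settle the dense version of this problem in the negative: there are linear triple systems covering almost all pairs which split into six sail-free systems. For every large admissible $n$ we also construct a Steiner triple system of order $n$ which splits into $O(\log\log\log n)$ sail-free systems. Whether a bounded number can suffice for Steiner triple systems remains open. We show that a proof that it cannot would also give a subexponential bound for set systems with restricted intersections modulo any fixed integer.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{triple system} is a $3$-uniform hypergraph. It is \emph{linear} if each pair of vertices lies in at most one edge, and it is a \emph{Steiner triple system} if each pair lies in exactly one edge. Steiner triple systems of order $n$ exist precisely when $n \equiv 1, 3 \pmod 6$, and such $n$ are called \emph{admissible}. A fixed linear triple system is called a \emph{configuration}. The \emph{sail} is the configuration with edges $vaa'$, $vbb'$, $vcc'$ and $abc$.

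\vspace{2mm}

F\"uredi and Gy\'arf\'as \cite{FG} proved that a sail-free linear triple system on $n$ vertices has at most $n^2/9$ edges. Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM} completed the determination of the exact maximum and of the extremal systems. In particular, a sail-free system may have two thirds as many edges as a Steiner triple system, so the size of a color class alone does not force a monochromatic sail.

\vspace{2mm}

Granath, Gy\'arf\'as, Hardee, Watson and Wu \cite{GGHWW} call a configuration \emph{$t$-Ramsey} if every $t$-coloring of the edges of every sufficiently large Steiner triple system contains a monochromatic copy of it. The $1$-Ramsey configurations are called \emph{unavoidable}. They showed that every unavoidable configuration with at most four edges is $t$-Ramsey for all $t$, except possibly the sail. Gy\'arf\'as and S\'ark\"ozy \cite{GS} extended this to five edges, except for the configurations containing a sail. S\'ark\"ozy \cite{S} names the Ramsey property of the sail as one of the two main problems left open in \cite{GS}, and obtains partial results on it.

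\vspace{2mm}

For admissible $n$, let $f(n)$ be the least number of colors with which some Steiner triple system of order $n$ can be colored without a monochromatic sail. The sail is $t$-Ramsey for all $t$ if and only if $f(n) \to \infty$. Coloring each line of $\mathbb{F}_3^k$ by the first coordinate which is not constant on it gives $3$-partite color classes, so $f(n) \le \log_3 n$ when $n = 3^k$. We have not found a bound of smaller order in the literature.

\vspace{2mm}

The proofs in \cite{GS} rest on the regularity lemma, which does not notice $o(n^2)$ edges. This suggests a dense version of the problem: is there, for every $t$, a $\delta > 0$ such that every $t$-coloring of a large linear triple system with at least $(1-\delta)n^2/6$ edges contains a monochromatic sail? Our first theorem shows that the answer is no.

\begin{thm}\label{six}
For every $\delta > 0$ and every sufficiently large $n$, there is a linear triple system with $n$ vertices and at least $(1-\delta)n^2/6$ edges which has a $6$-coloring without a monochromatic sail.
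\end{thm}

Our main result is about Steiner triple systems themselves.

\begin{thm}\label{main}
We have $f(n) = O(\log\log\log n)$ for admissible $n \to \infty$. Moreover, the system and the coloring can be chosen so that a bounded number of colors is used on all but $n^{2-c/\log\log n}$ edges, where $c > 0$ is an absolute constant.
\end{thm}

Thus if the sail is $t$-Ramsey, then the order from which a monochromatic sail is guaranteed is at least triply exponential in $t$. Theorem \ref{main} falls short of a full solution of the problem of \cite{GGHWW}, since we do not decide whether $f(n) \to \infty$. The next theorem shows what a positive answer would entail.

\begin{thm}\label{barrier}
Suppose that the sail is $t$-Ramsey for all $t$, and fix $m \ge 2$. Then every family of subsets of $[k]$ in which all sizes are divisible by $m$, and no intersection of two distinct members has size divisible by $m$, has at most $2^{o(k)}$ members.
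\end{thm}

Grolmusz \cite{Gr} constructed such families of superpolynomial size when $m$ is not a prime power. The conclusion of Theorem \ref{barrier} is known to be true, but for a deep reason: Bhowmick, Dvir and Lovett \cite{BDL} derived it from the polynomial Freiman--Ruzsa conjecture in $\Z_m^k$, which was proved by Gowers, Green, Manners and Tao \cite{GGMT}. See \cite{Sa} for recent stronger bounds when few residues occur.

\vspace{2mm}

A linear triple system is sail-free exactly when no neighborhood contains an edge. In \cite{EGM} this is used to describe a system by a family of matchings, the links of the vertices outside one neighborhood. A matching which covers all three vertices of a triangle cannot use any of its edges. There most of the matchings are perfect, and this forces the underlying graph to be bipartite, apart from small cases. We use the same condition as a tool for construction. By Ramsey's theorem our graphs must contain triangles, so the matchings have to miss many vertices, and the difficulty is to keep their number linear.

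\begin{definition}
A matching $M$ of a graph $G$ is \emph{clean} in $G$ if no edge of $M$ lies in a triangle of $G[V(M)]$. A \emph{$(t,m)$-cover} of $K_N$ consists of at most $t$ graphs whose union is $K_N$, each of them partitioned into matchings which are clean in it, with at most $m$ matchings altogether.
\end{definition}

\begin{definition}
Let $\Gamma$ be a finite abelian group. An \emph{$\varepsilon$-separated family} of size $d$ in $\Gamma$ consists of elements $u_1, \ldots, u_d \in \Gamma$ and homomorphisms $\xi_1, \ldots, \xi_d \colon \Gamma \to \R/\Z$ such that the numbers $D(i,j) = \xi_i(u_j - u_i)$ satisfy
\[
D(i,j) = D(j,i) \quad\text{and}\quad \norm{D(i,j)} \ge \varepsilon \qquad \text{for all } i \ne j.
\]
Here $\norm{\cdot}$ is the distance to the nearest integer.
\end{definition}

The theorems are based on the following three constructions.

\begin{construction}\label{c1}
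Let $d \ge 4$ and $b \ge 1$. Each vertex $x$ has a \emph{part} $i(x) \in [d]$ and a word $(x_1, \ldots, x_d) \in [4]^d$. Every combination of a part and a word occurs $b$ times, so there are $d4^d b$ vertices.

The colors are the six $2$-element subsets of $[4]$. For $x$ and $y$ in different parts, let $\alpha = x_{i(y)}$ and $\beta = y_{i(x)}$. If $\alpha \ne \beta$, give the pair $xy$ the color $\{\alpha, \beta\}$. If $\alpha = \beta$, give it whichever of $\{1,2\}$ and $\{3,4\}$ contains $\alpha$. Let $G_S$ be the graph of the pairs of color $S$.

Call a triangle $xyz$ of $G_S$ \emph{even} if, for every $j \in [d] \setminus \{i(x), i(y), i(z)\}$, an even number of the three entries $x_j, y_j, z_j$ lie in $S$. Let $H_S$ be a largest family of pairwise edge-disjoint even triangles of $G_S$, viewed as a triple system. Let $H$ be the union of the six systems $H_S$.
\end{construction}

\begin{construction}\label{c2}
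Take an $\varepsilon$-separated family of size $d$ in $\Gamma$, and let $L = \lceil 10/\varepsilon \rceil$, $q = L^2 + 1$ and $b \ge 1$. Each vertex $x$ has a part $i(x) \in [d]$ and a word $(x_1, \ldots, x_q) \in \Gamma^q$. Every combination occurs $b$ times, so there are $N' = d\abs{\Gamma}^q b$ vertices. For $1 \le k < l \le q$, put
\[
\sigma_{kl}(x) = x_k - x_l + u_{i(x)}, \qquad \theta_{kl}(x,y) = \xi_{i(x)}\bigl(\sigma_{kl}(y) - \sigma_{kl}(x)\bigr).
\]

For every multiple $a \in \R/\Z$ of $1/L$ with $\norm{a} \ge 9\varepsilon/10$, let $G_{k,l,a}$ be the graph of the pairs $xy$ with $i(x) \ne i(y)$ and
\[
\norm{\theta_{kl}(x,y) - a} \le \varepsilon/5, \qquad \norm{\theta_{kl}(y,x) - a} \le \varepsilon/5.
\]
Group the edges $xy$ of $G_{k,l,a}$ according to the value of $\sigma_{kl}(x) + \sigma_{kl}(y)$, and partition each group into as few matchings as possible.
\end{construction}

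\begin{construction}\label{c3}
Let $s \ge 1$ and $h \ge 2$ be integers, and take vertex-disjoint cliques with at most $2^s$ vertices each. Label the vertices of each clique by distinct strings in $\{0,1\}^s$. Cut $[s]$ into consecutive nonempty intervals $I_1, \ldots, I_J$, where $\abs{I_j} = \lfloor h_j/2 \rfloor$ with $h_j = h + \abs{I_1} + \cdots + \abs{I_{j-1}}$, except that $I_J$ may be shorter.

Let $F_j$ be the graph of the pairs in a common clique whose strings first differ in a position of $I_j$. Put two edges of $F_j$ in the same class if they have the same unordered pair of substrings on $I_j$, and the same sum modulo $2$ of the substrings following $I_j$. One end of an edge and its class determine the other end, so each class is a matching.
\end{construction}

\begin{remark}
The parity condition in Construction \ref{c1} is modeled on cotriangular spaces (see \cite{H}), in which a point outside a line is collinear with none or two of its points. Separated families are an approximate version of matching vector families \cite{Gr, BDL}. The family which we use for Theorem \ref{main} comes from a binary code. The idea of combining a code with a modulus comparable to its length goes back to the graphs with $n^{\Omega(1/\log\log n)}$ induced matchings of linear size of Fischer et al.\ \cite{Fi}. For the analogous covering problem with induced matchings in place of clean ones, see \cite{AMS}.
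\end{remark}

\noindent \textit{Notation.} We write $[k] = \{1, \ldots, k\}$, and $\log$ without a base is the natural logarithm. In a triple system, $N(v)$ is the set of vertices other than $v$ which share an edge with $v$. For a matching $M$, $V(M)$ is the set of vertices covered by $M$.

Section \ref{sec2} contains the proofs of the three theorems. They use that the systems $H_S$ of Construction \ref{c1} are sail-free and that the matchings of Constructions \ref{c2} and \ref{c3} are clean, which is verified in Section \ref{sec3}.

\section{Proofs of Theorems \ref{six}, \ref{main} and \ref{barrier}}\label{sec2}

We need two known results. The first is a special case of Pippenger's theorem (see \cite[Section 4.7]{AS}).

\begin{thm}\label{nibble}
For every $\eta > 0$ there are $\gamma > 0$ and $\Delta_0$ with the following property. Let $\Delta \ge \Delta_0$, and consider a linear triple system with maximum degree at most $4\Delta$ in which all but a $\gamma$-fraction of the vertices have degree between $(1-\gamma)\Delta$ and $(1+\gamma)\Delta$. Then it has a matching covering all but an $\eta$-fraction of its vertices.
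\end{thm}

The second follows by combining the results of Barber, K\"uhn, Lo and Osthus \cite{BKLO} and of Dross \cite{D}.

\begin{thm}\label{decomp}
Let $n$ be sufficiently large, and let $G$ be a graph on $n$ vertices with minimum degree at least $0.91n$. If all degrees of $G$ are even and its number of edges is divisible by $3$, then the edges of $G$ can be partitioned into triangles.
\end{thm}

\subsection{Proof of Theorem \ref{six}}

Let $\gamma$ and $\Delta_0$ be given by Theorem \ref{nibble} for $\eta = \delta/3$. Fix $d \ge 3/\delta$ large in terms of $\gamma$, and apply Construction \ref{c1} with $b = \lfloor n/(d4^d) \rfloor$. Let $n' = d4^d b$, and add $n - n'$ isolated vertices. The graphs $G_S$ are edge-disjoint, so $H$ is linear. Each $H_S$ is sail-free by Section \ref{sec31}. It remains to count the edges.

Fix a color $S$. Let $\mu = 2$ if $S$ is $\{1,2\}$ or $\{3,4\}$, and let $\mu = 1$ otherwise. For $\alpha \in S$ there are exactly $\mu$ values of $\beta$ such that $\alpha$ and $\beta$ produce the color $S$, and for $\alpha \notin S$ there are none. For an edge $xy$ of $G_S$, let $r(xy)$ be the number of $j \in [d] \setminus \{i(x), i(y)\}$ with $x_j, y_j \in S$.

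\begin{claim}\label{degree}
Every edge $xy$ of $G_S$ lies in exactly $\mu^2 2^{d-1} b \, r(xy)$ even triangles of $G_S$.
\end{claim}

\begin{proof}
We count the choices of the third vertex $z$. Its part must be one of the $r(xy)$ indices above. Given the part, the pairs $xz$ and $yz$ have color $S$ for exactly $\mu$ values of $z_{i(x)}$ and $\mu$ values of $z_{i(y)}$. The entry $z_{i(z)}$ is arbitrary. For each of the other $d-3$ indices $j$, the parity condition prescribes whether $z_j \in S$, which leaves two values. Finally, $b$ vertices have the chosen part and word.
\end{proof}

Consider the auxiliary triple system whose vertices are the edges of $G_S$ and whose edges are the even triangles. It is linear, since two edges of a graph lie in at most one triangle. Put $\Delta = \mu^2 2^{d-1} b (d-2)/4$. By Claim \ref{degree}, all its degrees are at most $4\Delta$.

The color of $xy$ depends only on $x_{i(y)}$ and $y_{i(x)}$. So for a uniformly random edge $xy$ of $G_S$, the number $r(xy)$ is binomial with parameters $d-2$ and $1/4$. By Chebyshev's inequality and the choice of $d$, all but a $\gamma$-fraction of the degrees lie between $(1-\gamma)\Delta$ and $(1+\gamma)\Delta$. Also $\Delta \ge \Delta_0$ for large $n$. By Theorem \ref{nibble}, the triangles of $H_S$ cover all but a $\delta/3$-fraction of the edges of $G_S$.

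The six graphs $G_S$ partition a complete $d$-partite graph with equal parts. Since $n' > n - d4^d$, for large $n$ we get
\[
\abs{E(H)} \ge \Bigl(1 - \frac{\delta}{3}\Bigr)\Bigl(1 - \frac1d\Bigr)\frac{(n')^2}{6} \ge (1-\delta)\frac{n^2}{6}.
\]
This proves Theorem \ref{six}.

\subsection{From separated families to Steiner triple systems}

We first show that a cover with linearly many matchings is all that we need. Deleting vertices or edges from a graph, and from its matchings, keeps the matchings clean. So a cover can be restricted to any subset of the vertices. By keeping each pair only in the first graph which contains it, we may also assume that the graphs of a cover are edge-disjoint.

\begin{lemma}\label{complete}
Let $C$ be a positive integer and let $p = 100C$. Let $n$ be admissible and large in terms of $C$, and let $N = \lceil n/p \rceil$. If $K_N$ has a $(t, CN)$-cover, then $f(n) \le pt + p^3$.
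\end{lemma}

\begin{proof}
Partition $n$ vertices into sets $V_i$, $i \in \Z_p$, of size $N-1$ or $N$, and put $W_i = V_{i+1} \cup \cdots \cup V_{i+C+1}$. Then $\abs{W_i} \ge (C+1)(N-1) \ge CN$. On each $V_i$ take a $(t,CN)$-cover with edge-disjoint graphs. Assign distinct vertices of $W_i$ to its matchings, and write $M_z$ for the matching assigned to $z$. For each $xy \in M_z$, form the triple $xyz$. Its color is $(i, G)$, where $G$ is the graph of the cover which contains $M_z$.

These triples cover each pair inside a set $V_i$ exactly once. Since $2(C+1) < p$, the pairs between $V_i$ and $V_j$ are used for at most one of the indices $i$ and $j$. Each such pair is used at most once, because $M_z$ is a matching. So the triples form a linear system.

Suppose that, in the system of color $(i,G)$, an edge $xyz$ with $xy \in M_z$ lies in $N(v)$. As $v$ shares an edge with $z$, we have $v \in V(M_z) \subseteq V_i$. Two vertices of $V_i$ share an edge of this color only if they are adjacent in $G$. Hence $vxy$ is a triangle of $G[V(M_z)]$, although $M_z$ is clean. So these at most $pt$ color classes are sail-free.

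Let $R$ be the graph of the pairs which are still uncovered. It arises from $K_n$ by removing edge-disjoint triangles and $n$ is admissible, so its degrees are even and its number of edges is divisible by $3$. A vertex of $V_i$ is adjacent in $R$ to every vertex outside $V_{i-C-1} \cup \cdots \cup V_{i+C+1}$. This union has at most $5CN \le n/20 + 5C$ vertices. By Theorem \ref{decomp}, $R$ can be partitioned into triangles, and these complete our system to a Steiner triple system.

Each new triple meets three different sets $V_i$. Color it by this set of three indices, using fewer than $p^3$ new colors. The new color classes are $3$-partite. They are sail-free, since any two of the vertices $v, a, b, c$ of a sail share an edge.
\end{proof}

Next we count the graphs and the matchings in Constructions \ref{c2} and \ref{c3}.

\begin{claim}\label{count2}
In Construction \ref{c2}, every pair of vertices in different parts belongs to some graph $G_{k,l,a}$. There are at most $q^2L$ such graphs, and each is partitioned into at most $2N'$ matchings.
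\end{claim}

\begin{proof}
Let $i = i(x)$ and $j = i(y)$ be distinct. For $k \in [q]$, put $\alpha_k = \xi_i(y_k - x_k)$ and $\beta_k = \xi_j(x_k - y_k)$. Since $D(i,j) = D(j,i)$, we have
\[
\theta_{kl}(x,y) = \alpha_k - \alpha_l + D(i,j), \qquad \theta_{kl}(y,x) = \beta_k - \beta_l + D(i,j).
\]
Divide $\R/\Z$ into $L$ arcs of length $1/L \le \varepsilon/10$. As $q > L^2$, there are $k < l$ such that $\alpha_k, \alpha_l$ lie in a common arc and $\beta_k, \beta_l$ lie in a common arc. Let $a$ be a multiple of $1/L$ within $\varepsilon/10$ of $D(i,j)$. Then $\norm{a} \ge 9\varepsilon/10$ and $xy \in G_{k,l,a}$.

There are at most $q^2L$ choices of $(k,l,a)$. The map $\sigma_{kl}$ takes each value exactly $N'/\abs{\Gamma}$ times. So for each $g \in \Gamma$, the edges with $\sigma_{kl}(x) + \sigma_{kl}(y) = g$ form a graph of maximum degree at most $N'/\abs{\Gamma}$. A greedy edge coloring partitions it into at most $2N'/\abs{\Gamma}$ matchings. Summing over $g$ proves the claim.
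\end{proof}

\begin{claim}\label{count3}
In Construction \ref{c3}, we have $J \le 1 + \log_{4/3}\bigl((s+h)/h\bigr)$, and the total number of matchings is at most $2^{s+h+1}$.
\end{claim}

\begin{proof}
For $j < J$ we have $h_{j+1} = h_j + \lfloor h_j/2 \rfloor \ge 4h_j/3$, because $h_j \ge 2$. Since $h_1 = h$ and $h_J \le s + h$, the bound on $J$ follows.

There are $s + h - h_j - \abs{I_j}$ positions following $I_j$. So the number of matchings in $F_j$ is at most
\[
2^{2\abs{I_j}} \cdot 2^{s+h-h_j-\abs{I_j}} \le 2^{s+h} \cdot 2^{-h_j/2}.
\]
The $h_j$ are distinct integers which are at least $2$, and $\sum_{r \ge 2} 2^{-r/2} < 2$.
\end{proof}

\begin{lemma}\label{cover}
For every $\varepsilon > 0$ there are positive integers $q$ and $C$ with the following property. Suppose that $\Gamma$ has an $\varepsilon$-separated family of size $d \ge 64$, and let $N \ge d\abs{\Gamma}^q$. Then $K_N$ has a $(t, CN)$-cover with
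\[
t \le C + 4 \log \frac{\log N}{\log d},
\]
in which the first $C$ graphs cover all but at most $N^2/d$ pairs.
\end{lemma}

\begin{proof}
Let $L$ and $q$ be as in Construction \ref{c2}, and let $C = 4q^2L + 4$. Apply that construction with $b = \lceil N/(d\abs{\Gamma}^q) \rceil$, so that $N \le N' \le 2N$, and keep only $N$ of the vertices. By Claim \ref{count2}, the pairs in different parts are covered by at most $q^2L$ graphs with at most $4q^2LN$ matchings. These matchings are clean by Section \ref{sec32}.

The parts have at most $2N/d$ vertices each, so they contain at most $N^2/d$ pairs altogether. Apply Construction \ref{c3} to them, with
\[
s = \lceil \log_2 (2N/d) \rceil, \qquad h = \lfloor \log_2 N \rfloor - s.
\]
Then $2^{s+h} \le N$ and $h \ge \log_2 d - 3 \ge \frac12 \log_2 d \ge 3$. By Claim \ref{count3}, this adds at most $2N$ matchings, which are clean by Section \ref{sec33}. The number of graphs added is at most
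\[
1 + \log_{4/3} \frac{2 \log N}{\log d} \le 4 + 4 \log \frac{\log N}{\log d}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In view of Lemma \ref{cover}, we want a separated family whose size is as close as possible to a fixed power of $\abs{\Gamma}$.

\begin{claim}\label{code}
For every $k \ge 1$, the group $\Z_{2k}^k$ has a $\frac18$-separated family of size $d$ with $e^{k/8} \le d \le 2^k$.
\end{claim}

\begin{proof}
By Hoeffding's inequality, a Hamming ball of radius $k/4$ contains at most $e^{-k/8}2^k$ points of $\{0,1\}^k$. So we can greedily choose $d \ge e^{k/8}$ vectors $u_1, \ldots, u_d \in \{0,1\}^k$ with pairwise Hamming distances at least $k/4$. Regard them as elements of $\Z_{2k}^k$, and define
\[
\xi_i(g) = \frac{1}{2k} \sum_{r=1}^k \bigl(1 - 2u_i(r)\bigr) g(r) \pmod 1.
\]
Each position in which $u_i$ and $u_j$ differ contributes $1/(2k)$ to $\xi_i(u_j - u_i)$, and the other positions contribute nothing. Thus $D(i,j)$ is the Hamming distance of $u_i$ and $u_j$ divided by $2k$. This is symmetric, and lies in $[1/8, 1/2]$ when $i \ne j$.
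\end{proof}

Let $q$ and $C$ be given by Lemma \ref{cover} for $\varepsilon = 1/8$. For large admissible $n$, put $p = 100C$, $N = \lceil n/p \rceil$ and
\[
k = \left\lfloor \frac{\log N}{(q+1)\log\log N} \right\rfloor.
\]
Take the family of Claim \ref{code} in $\Gamma = \Z_{2k}^k$. Then $d \ge 64$. Since $d \le \abs{\Gamma}$ and $2k \le \log N$, we have
\[
d\abs{\Gamma}^q \le (2k)^{(q+1)k} \le N.
\]
Moreover $\log N/\log d \le 8(\log N)/k = O(\log\log N)$. By Lemma \ref{cover}, $K_N$ has a $(t, CN)$-cover with $t = O(\log\log\log N)$. Lemma \ref{complete} now gives $f(n) = O(\log\log\log n)$.

For the second assertion, consider the coloring constructed in Lemma \ref{complete}. Take the $3$-partite color classes together with the colors $(i,G)$ in which $G$ is one of the first $C$ graphs. These are at most $p^3 + pC$ colors. Each edge of any other color comes from a pair inside some $V_i$ which is missed by the first $C$ graphs. So the number of such edges is at most
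\[
pN^2/d \le n^2 e^{-k/8} \le n^{2 - c/\log\log n}
\]
for a suitable absolute constant $c > 0$. This proves Theorem \ref{main}.

\subsection{Proof of Theorem \ref{barrier}}

Suppose that the conclusion fails for some $m$. Then there is an $\eta > 0$ such that, for infinitely many $k$, there is a family $A_1, \ldots, A_d \subseteq [k]$ as in the theorem with $d \ge 2^{\eta k}$. Let $u_i \in \Z_m^k$ be the characteristic vector of $A_i$, and let $\xi_i(g) = \frac1m \sum_{r \in A_i} g(r)$. Since $m$ divides $\abs{A_i}$, we have
\[
D(i,j) = \frac{\abs{A_i \cap A_j}}{m} \pmod 1.
\]
So this is a $\frac1m$-separated family in $\Z_m^k$.

Let $q$ and $C$ be given by Lemma \ref{cover} for $\varepsilon = 1/m$, and let $N = dm^{kq}$. Then $\log N/\log d \le 1 + (q \log_2 m)/\eta$. Hence for large $k$, the graph $K_N$ has a $(t, CN)$-cover with $t$ independent of $k$. Put $p = 100C$. Among the $p$ consecutive integers $n$ with $\lceil n/p \rceil = N$ there is an admissible one, and for it Lemma \ref{complete} gives $f(n) \le pt + p^3$. This holds for infinitely many $n$, so the sail is not $(pt + p^3)$-Ramsey, a contradiction.

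\section{Proofs that the constructions give no monochromatic sail}\label{sec3}

\subsection{Proof that the color classes of Construction \ref{c1} are sail-free}\label{sec31}

Suppose that $H_S$ contains a sail. Then some edge $xyz$ of $H_S$ lies in the neighborhood in $H_S$ of some vertex $v$, and so $vx$, $vy$ and $vz$ are edges of $G_S$. Let $j = i(v)$. Since $G_S$ has no edges inside a part, $j$ differs from $i(x)$, $i(y)$ and $i(z)$.

The color of the pair $vx$ contains $x_j$, so $x_j \in S$. In the same way $y_j \in S$ and $z_j \in S$. Thus all three entries lie in $S$, which is impossible since $xyz$ is an even triangle.

\subsection{Proof that the matchings of Construction \ref{c2} are clean}\label{sec32}

Let $M$ be one of the matchings of $G = G_{k,l,a}$, and write $\sigma = \sigma_{kl}$ and $\theta = \theta_{kl}$. Suppose that an edge $xy \in M$ and a vertex $v \in V(M)$ form a triangle of $G$. Let $vv'$ be the edge of $M$ containing $v$. By the definition of $M$, we have $\sigma(x) + \sigma(y) = \sigma(v) + \sigma(v')$. Therefore
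\[
\theta(v,x) + \theta(v,y) = \xi_{i(v)}\bigl(\sigma(x) + \sigma(y) - 2\sigma(v)\bigr) = \theta(v,v').
\]
The pairs $vx$, $vy$ and $vv'$ are edges of $G$, so each of the three values of $\theta$ is within $\varepsilon/5$ of $a$. It follows that $\norm{a} = \norm{a + a - a} \le 3\varepsilon/5$. This contradicts $\norm{a} \ge 9\varepsilon/10$.

\subsection{Proof that the matchings of Construction \ref{c3} are clean}\label{sec33}

Let $M$ be one of the matchings of $F_j$. The vertices of $V(M)$ have only two different substrings on $I_j$, and the two ends of any edge of $F_j$ have different substrings on $I_j$. So $F_j[V(M)]$ is bipartite and contains no triangle.

\end{document}
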